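\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Defi}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Ass}{Assumption}
\newtheorem{CExm}{Counterexample}
\newtheorem*{Thm*}{Theorem}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\e{{\bf e}}
\def\one{{\bf 1}}
\def\dd{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Global regularity in a fast stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fast uniform stream, imposed through the Dirichlet condition, prevents blow-up for the three-dimensional Navier--Stokes equations in a bounded domain.
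If the stream has speed $U$, then initial, boundary and force data of size up to $cU^\alpha$, with $\alpha>0$, give a global strong solution, which converges to a steady state at a rate proportional to $U$.
This holds in every smooth convex or real-analytic domain, and in every smooth domain for almost every direction of the stream.
The proof rests on resolvent estimates for the Oseen operator which are uniform in the Reynolds number and allow the stream to be tangent to the boundary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns a viscous incompressible fluid driven at high speed through a smooth bounded domain $\Omega\subset\R^3$. For a unit vector $\e$ and a speed $U\gg1$, the velocity $v(t,x)$ solves
\begin{equation}\label{eq:NS}
\begin{aligned}
&\partial_t v+v\cdot\nabla v-\Delta v+\nabla\pi=f,\qquad \Div v=0&&\mbox{in }(0,\infty)\times\Omega,\\
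&v=U\e+a&&\mbox{on }(0,\infty)\times\partial\Omega,\\
&v(0)=U\e+u^{in}&&\mbox{in }\Omega.
\end{aligned}
\end{equation}
The data $f(x)$, $a(x)$ and $u^{in}(x)$ are large and have no symmetry. One expects a fast stream to carry a disturbance out of $\Omega$ before it can form a singularity.

Global regularity in the presence of large inflow and outflow is known as the \emph{large flux problem} \cite{RZ}. To our knowledge it has been open for large, genuinely three-dimensional data, even for \eqref{eq:NS} in a ball with $a=f=0$. We solve it for a uniform stream, with an admissible size of the data that grows like a power of $U$.

The closest earlier result is in the monograph of J.~Renc{\l}awowicz and W.~M.~Zaj\k{a}czkowski \cite{RZ}, which they extended to variable density in \cite{RZ2}. They construct global strong solutions with arbitrarily large flux in a straight cylinder under slip conditions. They require the axial derivatives of the initial velocity and of the force, as well as certain derivatives of the inflow, to be small. Their solutions therefore stay close to two-dimensional ones.

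Flows through permeable walls have also been studied in the vanishing viscosity limit. We cite R.~Temam and X.~Wang \cite{TW} for a periodic channel, G.-M.~Gie, M.~Hamouda and R.~Temam \cite{GHT} for curved walls, and A.~Mazzucato, D.~Wang and W.~Wei \cite{MWW} for oblique injection. These results hold on a finite time interval, for smooth compatible data, and the flow must be transversal to the whole boundary. A uniform stream is never transversal to the whole boundary of a smooth bounded domain. The stabilizing effect of inflow on ideal fluids was studied by A.~Morgulis and V.~Yudovich \cite{MY}. More recently, Y.~Guo and Y.~Wang \cite{GW} proved stability under small perturbations for the Euler equations in square and circular pipes, with the vorticity prescribed at the inlet. Y.~Guo and Z.~Yang \cite{GY} treated viscous inflow in a two-dimensional channel.

Other large skew-symmetric terms are known to prevent blow-up. For fast rotation on a torus or in the whole space we refer to \cite{BMN,CDGG}. For a scalar, the damping produced by a strong incompressible drift is described in \cite{BHN,CKRZ}.

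Two difficulties are specific to \eqref{eq:NS}. The first is the boundary layer at the outflow, which rules out an $H^1$ bound uniform in $U$. When $a=f=0$, the usual enstrophy estimate, with the drift treated as a perturbation, gives global existence for $\|u^{in}\|_{H^1}\le cU^{-1/2}$. This condition gets worse as the stream gets faster. The second difficulty is the pressure. A disturbance that reaches the outflow exerts a stress on the wall. The stress creates a pressure throughout $\Omega$, and the pressure creates a new disturbance at the inflow. This loop has to be controlled also near the points where inflow and outflow meet.

We work in the fast time $\tau=Ut$ and follow the energy along the streamlines. We first bound the energy of every cross-section of the stream. As a consequence, the Oseen resolvent maps $H^{-1}$ to $L^4$ with norm $\mathcal O(U^{-1/4})$ on the whole imaginary axis. This is the order known for the steady problem in the whole space \cite[Chapter VII]{Galdi}, and it gives global existence for small data, uniformly in $U$. The bound is saturated by disturbances confined to thin stream tubes. To reach large data we show that the pressure cannot focus a regular disturbance into such a tube. This step uses our only geometric hypothesis.
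\begin{center}
{\bf Assumption:} \emph{There is $M<\infty$ such that almost every line parallel to $\e$\\ meets $\partial\Omega$ in at most $M$ points.}
\end{center}
It holds for every $\e$ if $\Omega$ is convex or real-analytic. For an arbitrary smooth $\Omega$ it holds on an open set of directions of full measure.

Our main result is Theorem \ref{thm:main} in Section \ref{sec:main}. In short, it reads as follows.

\begin{Thm*}
Under the above assumption there are $\alpha,\sigma,c>0$, depending only on $\Omega$ and $\e$, with the following property. If $U\ge1$ and the data are compatible and satisfy
\[
\|u^{in}\|_{H^1(\Omega)}+\|a\|_{H^{3/2}(\partial\Omega)}+\|f\|_{L^2(\Omega)}\le c\,U^\alpha,
\]
then \eqref{eq:NS} has a unique global strong solution. It converges in $L^2(\Omega)$ to a steady solution at the rate $e^{-\sigma Ut}$.
\end{Thm*}

In particular, any given data lead to a global strong solution once the stream is fast enough.

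\medskip
\noindent{\bf Outline of the paper:}
\begin{itemize}
\item Section \ref{sec:model} rewrites the problem in the fast time and collects basic facts on cross-sections and on the pressure. These facts are proved in the Appendix.
\item Section \ref{sec:linear} contains the linear theory. Theorem \ref{thm:uniform} is the uniform resolvent estimate, and Theorem \ref{thm:gain} gains a power of $U$ for regular sources.
\item Section \ref{sec:main} states and proves the main result.
\item Section \ref{sec:discussion} verifies the geometric hypothesis and shows which exponents cannot be improved.
\item Section \ref{sec:weak} applies the main result to weak solutions of arbitrary energy. Section \ref{sec:conclusion} lists what remains open.
\end{itemize}

\section{Perturbations of a fast stream}\label{sec:model}

\subsection{Mathematical model}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$, outward normal $n$ and diameter $\ell$. We choose coordinates $x=(x',x_3)$ in which $\e=(0,0,1)$. Put
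\[
\eps=1/U\in(0,1],\qquad \tau=t/\eps,\qquad u=v-U\e .
\]
Then \eqref{eq:NS} becomes
\begin{equation}\label{eq:fast}
\begin{gathered}
\partial_\tau u+\partial_3u-\eps\Delta u+\nabla p=\eps f-\eps\Div(u\otimes u),\qquad\Div u=0,\\
u|_\Gamma=a,\qquad u(0)=u^{in}.
\end{gathered}
\end{equation}

\begin{Ass}\label{ass:lines}
There is $M<\infty$ such that, for almost every $x'\in\R^2$, the line $\{x'\}\times\R$ meets $\Gamma$ in at most $M$ points.
\end{Ass}

The \emph{stream tube} of centre $y\in\R^2$ and radius $r$ is $T(y,r)=\{x:|x'-y|<r\}$. The projection $\Gamma\ni x\mapsto x'$ has Jacobian $|n_3|$. By the area formula, Assumption \ref{ass:lines} gives
\begin{equation}\label{eq:area}
\int_{\Gamma\cap T(y,r)}|n_3|\dd S\le\pi Mr^2 .
\end{equation}
The assumption is used only through \eqref{eq:area}.

\medskip
\noindent\textsc{Notation:} The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. Integrals without a domain are over $\Omega$. Functions may be complex-valued, and the dot product is bilinear. Constants $C$ depend only on $\Omega$ and $\e$.

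\subsection{Cross-sections}

Let $H$ and $V$ be the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and in $H^1$. We give $V$ the norm $\|\nabla u\|$ and write $V\subset H\subset V'$. Let $\PP$ be the orthogonal projection onto $H$, which is also bounded on $H^1(\Omega)$. Let $A:V\to V'$ be the Stokes operator, whose domain in $H$ is $D(A)=V\cap H^2$. We recall two standard estimates \cite[Chapters II and IV]{Galdi}. For $w\in H^2\cap H^1_0$ and $q\in H^1$,
\begin{equation}\label{eq:stokes}
\|w\|_{H^2}\le C\big(\|\Delta w-\nabla q\|+\|\Div w\|_{H^1}\big),\qquad
\|\nabla w\|_\Gamma^2\le C\|\nabla w\|\,\|w\|_{H^2}.
\end{equation}

For a function $u$ on $\Omega$, extended by zero, set
\[
N(u)=\sup_{z\in\R}\|u(\cdot,z)\|_{L^2(\R^2)} .
\]
We measure solutions and sources by
\[
|u|_\eps=N(u)+\sqrt\eps\,\|\nabla u\|,\qquad
[G]_\eps=\inf\big\{\|g\|+\eps^{-1/2}\|h\|_{V'}:\ G=g+h,\ g\in H,\ h\in V'\big\}.
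\]
Finally, $X$ denotes $L^4(\Omega)$ with the norm $\|u\|_X=\eps^{1/4}\|u\|_{L^4}$. The nonlinearity of \eqref{eq:fast} is given by $Q(u,w)=-\eps\Div(u\otimes w)\in V'$, and it satisfies
\begin{equation}\label{eq:Q}
[Q(u,w)]_\eps\le\sqrt\eps\,\|u\otimes w\|\le\|u\|_X\|w\|_X .
\end{equation}

\begin{Lem}\label{lem:basic}
Let $u\in V$.
\begin{enumerate}[(i)]
\item $\|u\|^2\le\ell N(u)^2$ and $N(u)^2\le2\|u\|\,\|\partial_3u\|$.
\item $\partial_3u\in H$, $\|\partial_3u\|_{V'}\le\|u\|$ and $\re\int\partial_3u\cdot\bar u=0$.
\item We have
\[
\|u\|_X^4\le C\sup_{y\in\R^2}N\big(\one_{T(y,\sqrt\eps)}u\big)^2\,\big(\|u\|^2+\eps\|\nabla u\|^2\big).
\]
In particular $\|u\|_X\le C|u|_\eps$.
\end{enumerate}
\end{Lem}

\subsection{The pressure generated by a wall stress}

For $k\in L^2(\Omega)$, let $q_k$ solve
\[
\Delta q_k=k-|\Omega|^{-1}\int k\quad\mbox{in }\Omega,\qquad\partial_nq_k=0\quad\mbox{on }\Gamma,
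\]
and put $\Lambda k=\nabla q_k|_\Gamma$. This field is tangent to $\Gamma$, and $\|\Lambda k\|_{H^{1/2}(\Gamma)}\le C\|k\|$. The classical bounds for the Neumann function of a smooth domain give
\begin{equation}\label{eq:kernel}
\Lambda k(x)=\int\mathcal K(x,\xi)k(\xi)\dd\xi,\qquad
|\mathcal K|\le\frac C{|x-\xi|^2},\qquad|\nabla_\xi\mathcal K|\le\frac C{|x-\xi|^3}.
\end{equation}
See for instance \cite{KLS}. The normalization used there changes $\mathcal K$ only by a smooth function of $x$.

The viscous part of the pressure is a harmonic function determined by the wall stress. This is well known; see J.-G.~Liu, J.~Liu and R.~Pego \cite{LLP}, and K.~Abe and Y.~Giga \cite{AG}. We need it in the following form.

\begin{Lem}\label{lem:pressure}
For each tangent field $\mu\in H^{1/2}(\Gamma)$ there is a unique $\Pi\mu\in H^1(\Omega)$ of zero mean such that
\begin{equation}\label{eq:Pi}
\int\nabla\Pi\mu\cdot\nabla q=\int_\Gamma\mu\cdot\nabla q\qquad\mbox{for all }q\in H^2(\Omega).
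\end{equation}
It is harmonic and has the following properties.
\begin{enumerate}[(i)]
\item $\int k\,\Pi\mu=-\int_\Gamma\mu\cdot\Lambda k$ for all $k\in L^2(\Omega)$.
\item $N(\Pi\mu)\le C\|\mu\|_\Gamma$.
\item $|\Pi\mu(\xi)|\le C\|\mu\|_\Gamma/\dist(\xi,\supp\mu)$ for $\xi\in\Omega$.
\item If $w\in D(A)$, then $\partial_nw$ is tangent to $\Gamma$ and $Aw=-\Delta w+\nabla\Pi\partial_nw$.
\end{enumerate}
\end{Lem}

\section{Resolvent estimates along the stream}\label{sec:linear}

The linear part of \eqref{eq:fast} is the Oseen operator $L=\partial_3+\eps A:V\to V'$. We write $R(\lambda)=(\lambda+L)^{-1}$.

\subsection{The uniform estimate}

The first result holds in every smooth bounded domain. As is usual for inflow problems (see e.g.\ \cite{GW}), we use a weight that decreases downstream. Ours drops from $1$ to $0$ over a distance $\eps$, and so isolates one cross-section.

\begin{Thm}\label{thm:uniform}
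There is $\sigma_0\in(0,\frac14]$ such that, for $0<\eps\le1$ and $\re\lambda\ge-2\sigma_0$, the operator $\lambda+L:V\to V'$ is invertible and
\begin{equation}\label{eq:uniform}
|R(\lambda)G|_\eps\le C\,[G]_\eps .
\end{equation}
\end{Thm}

\begin{proof}
The operator $\lambda+L$ is a compact perturbation of $\eps A$. It therefore suffices to prove \eqref{eq:uniform} as an a priori estimate. Let
\[
(\lambda+L)u=g+h,\qquad K=\|g\|+\eps^{-1/2}\|h\|_{V'},
\]
and suppose first that $\re\lambda\ge0$.

\emph{Step 1: smoothing the source.} Let $u_1=(\lambda+\eps^{-1}+\eps A)^{-1}h$. The energy identity and the spectral theorem give
\[
\eps^{-1}\|u_1\|^2+\eps\|\nabla u_1\|^2\le K^2,\qquad\eps^{-1}\|u_1\|_{V'}\le\|h\|_{V'} .
\]
By Lemma \ref{lem:basic}, $|u_1|_\eps\le2K$. The remainder $w=u-u_1$ solves $(\lambda+L)w=g+h_1$, where
\[
h_1=\eps^{-1}u_1-\partial_3u_1\in H,\qquad\|h_1\|\le2\eps^{-1/2}K,\qquad\|h_1\|_{V'}\le2\eps^{1/2}K .
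\]
Thus $w\in D(A)$. Put $E=\sqrt\eps\|\nabla w\|+K$. Testing with $\bar w$ and with $A\bar w$ gives
\begin{equation}\label{eq:E}
E^2\le C(K^2+K\|w\|),\qquad\eps\|Aw\|\le\|\nabla w\|+\|g\|+\|h_1\|\le C\eps^{-1/2}E .
\end{equation}

\emph{Step 2: the pressure.} Let $\zeta=w-(\eps A)^{-1}h_1\in D(A)$. Then $\sqrt\eps\|\nabla\zeta\|+\eps^{3/2}\|A\zeta\|\le CE$, so \eqref{eq:stokes} gives $\|\eps\partial_n\zeta\|_\Gamma\le CE$. By Lemma \ref{lem:pressure}, the function $p=\Pi(\eps\partial_n\zeta)$ satisfies
\begin{equation}\label{eq:w}
\lambda w+\partial_3w-\eps\Delta\zeta+\nabla p=g,\qquad N(p)\le CE .
\end{equation}

\emph{Step 3: one cross-section.} Fix $z\in\R$. Let $\theta_z(x_3)$ equal $1$ for $x_3\le z$, equal $0$ for $x_3\ge z+\eps$, and be affine in between. Put $m^2=\int|\theta_z'||w|^2$. Test \eqref{eq:w} with $\theta_z\bar w$ and take real parts. The drift contributes $m^2/2$, and therefore
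\begin{align*}
\tfrac12m^2&\le\|g\|\,\|w\|+\int|\theta_z'||p||w|+\eps\|\nabla\zeta\|\big(\|\nabla w\|+\eps^{-1/2}m\big)\\
&\le K\|w\|+CE(E+m).
\end{align*}
Also $\|w(\cdot,z)\|_{L^2(\R^2)}^2\le2m^2+2\eps\|\partial_3w\|^2$. Since $z$ is arbitrary, \eqref{eq:E} yields
\[
|w|_\eps^2\le C(K^2+K\|w\|)\le C(K^2+K|w|_\eps).
\]
This proves \eqref{eq:uniform} for $\re\lambda\ge0$.

If $-2\sigma_0\le\re\lambda<0$, move $(\re\lambda)u$ to the right-hand side. It adds at most $2\sigma_0\ell^{1/2}|u|_\eps$ to the norm of the source, and is absorbed when $\sigma_0$ is small.
\end{proof}

Theorem \ref{thm:uniform} implies $\|R(\lambda)g\|_X\le C\|g\|$. The rest of this section improves this bound for regular $g$.

\begin{Thm}\label{thm:gain}
Under Assumption \ref{ass:lines} there are $\sigma\in(0,\sigma_0]$ and $\gamma\in(0,\frac1{160}]$ such that
\[
\|R(\lambda)g\|_X\le C\eps^\gamma\|g\|_{H^1}
\]
whenever $0<\eps\le1$, $g\in H\cap H^1(\Omega)$, $\re\lambda\ge-\sigma$ and $|\lambda|\le\eps^{-1/5}$.
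\end{Thm}

By Theorem \ref{thm:uniform} we may take $\eps$ small. Until the end of the section we fix $g$ and $\lambda$ as in the statement, with $\|g\|_{H^1}\le1$ and with $\sigma\le\sigma_0$ still to be chosen. We put
\[
u=R(\lambda)g\in D(A),\qquad\mu=\eps\partial_nu,\qquad p=\Pi\mu .
\]
We have $|u|_\eps\le C$, so the equation gives $\eps\|Au\|\le C\eps^{-1/2}$. By \eqref{eq:stokes} and Lemma \ref{lem:pressure},
\begin{equation}\label{eq:global}
\lambda u+\partial_3u-\eps\Delta u+\nabla p=g,\qquad|u|_\eps+\|\mu\|_\Gamma+N(p)\le C .
\end{equation}

\subsection{The wall stress}

The next lemma says that the stress is small, in a weak sense, where the stream is nearly tangent to the wall. Define the dissipation above a point $x\in\Gamma$ by
\[
\mathfrak d(x)=\eps\int_0^{\eps^{4/5}}|\nabla u(x-sn(x))|^2\dd s .
\]
By \eqref{eq:global}, $\int_\Gamma\mathfrak d\le C$.

\begin{Lem}\label{lem:stress}
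For every $\varphi\in H^{1/2}(\Gamma)$,
\[
\Big|\int_\Gamma\mu\cdot\varphi\Big|\le C\int_\Gamma|n_3|^{1/2}\,\mathfrak d^{1/2}\,|\varphi|+C\eps^{1/10}\|\varphi\|_{H^{1/2}(\Gamma)} .
\]
\end{Lem}

\begin{proof}
We use a boundary layer test function in the manner of T.~Kato \cite{Kato}, with a thickness that depends on the angle between the stream and the wall. Put
\[
\kappa=|n_3|+\eps^{1/5},\qquad h=\eps/\kappa\le\eps^{4/5}.
\]
For a smooth tangent field $\varphi$, define $\Phi(x-sn(x))=\varphi(x)\,(1-s/h(x))_+$ in a collar of $\Gamma$, and extend it by zero. Testing \eqref{eq:global} with the Lipschitz field $\Phi$ gives
\begin{equation}\label{eq:layer}
\int_\Gamma\mu\cdot\varphi=\int\Big(\eps\nabla u:\nabla\Phi-u\cdot\partial_3\Phi+(\lambda u-g)\cdot\Phi-p\Div\Phi\Big).
\end{equation}
In the layer $0<s<h$ we have
\[
\partial_k\Phi_i=h^{-1}\varphi_in_k+\mathcal R_{ik},\qquad|\mathcal R|\le C\big(|\nabla_\Gamma\varphi|+\eps^{-1/5}|\varphi|\big),
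\]
because $\kappa$ is uniformly Lipschitz and $s/\eps\le1/\kappa$. As $\varphi\cdot n=0$, the divergence of $\Phi$ is the trace of $\mathcal R$. The layer has thickness at most $\eps^{4/5}$, so
\[
\|\mathcal R\|+(1+|\lambda|)\|\Phi\|\le C\eps^{1/5}\|\varphi\|_{H^1(\Gamma)} .
\]
Let $\mathcal J$ be the Jacobian of the collar coordinates, and let $\mu'$ be the tangential part of
\[
-\frac1h\int_0^h(\eps\partial_su+n_3u)\,\mathcal J\dd s .
\]
Then \eqref{eq:layer} and \eqref{eq:global} show that $\|\mu-\mu'\|_{H^{-1}(\Gamma)}\le C\eps^{1/5}$. Since $u$ vanishes at $s=0$, the Cauchy--Schwarz inequality gives
\[
|\mu'|\le C\big(\eps h^{-1/2}+\kappa h^{1/2}\big)(\mathfrak d/\eps)^{1/2}\le C\kappa^{1/2}\mathfrak d^{1/2}.
\]
Hence $\|\mu-\mu'\|_\Gamma\le C$, and interpolation gives $\|\mu-\mu'\|_{H^{-1/2}(\Gamma)}\le C\eps^{1/10}$. The lemma follows, as $\kappa^{1/2}\le|n_3|^{1/2}+\eps^{1/10}$.
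\end{proof}

\subsection{Sources on a stream tube}

Fix $y$ in the projection of $\overline\Omega$ onto $\R^2$, and set
\[
r_j=2^{1-j}\ell,\qquad T_j=T(y,r_j),\qquad\Gamma_j=\Gamma\cap(T_j\setminus T_{j+1}).
\]
Then $\overline\Omega\subset T_0$, and the sets $\Gamma_j$, $j\ge0$, cover $\Gamma$ up to a null set. Choose smooth functions $\psi_j(x')$ with values in $[0,1]$, equal to $1$ on $T_j$ and supported in $T_{j-1}$, such that $|\nabla\psi_j|\le C2^j$ and $|\nabla^2\psi_j|\le C4^j$. They are constant along the stream, so they commute with the drift. No constant below depends on $y$.

\begin{Lem}\label{lem:tube}
Let Assumption \ref{ass:lines} hold. Let $w\in V$ and $j\ge1$, and let $\theta(x_3)$ be a monotone Lipschitz function with values in $[0,1]$. Then $k=\theta\,w\cdot\nabla\psi_j$ satisfies
\[
\int_{\Gamma_i}|n_3|\,|\Lambda k|^2\le C\,4^{-|i-j|}N(\one_{T_{j-1}}w)^2\qquad\mbox{for all }i\ge0 .
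\]
\end{Lem}

\begin{proof}
Write $r=r_j$ and $N=N(\one_{T_{j-1}}w)$. On each cross-section, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:slices}
\int_{\R^2}\psi_j|w|\dd\xi'\le CrN,\qquad\int_{\R^2}|k|\dd\xi'\le CN .
\end{equation}

\emph{Case $i\ge j+1$.} The support of $k$ is at horizontal distance at least $r/2$ from $\Gamma_i$. By \eqref{eq:kernel} and \eqref{eq:slices},
\[
|\Lambda k|\le CN\int_\R(r+|s|)^{-2}\dd s\le CN/r\qquad\mbox{on }\Gamma_i .
\]
Now \eqref{eq:area} gives the bound $CN^2r_i^2/r^2$.

\emph{Case $i\le j-3$.} The support of $\psi_j$ is at horizontal distance at least $r_i/4$ from $\Gamma_i$. Since $w\in V$, for $x\in\Gamma_i$ we have $\Lambda k(x)=-\int\psi_j\,w\cdot\nabla_\xi(\theta\mathcal K)\dd\xi$. As $\int_\R|\theta'|\le1$,
\[
|\Lambda k(x)|\le CrN\Big(\int_\R(r_i+|s|)^{-3}\dd s+r_i^{-2}\Big)\le CNr/r_i^2 .
\]
Now \eqref{eq:area} gives the bound $CN^2r^2/r_i^2$.

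\emph{Case $j-2\le i\le j$.} Cut $\Gamma\cap T(y,4r)$ into the pieces
\[
S_l=\Gamma\cap T(y,4r)\cap\{lr\le x_3<(l+1)r\},\qquad l\in\mathbb Z .
\]
At most $C/r$ of them are non-empty. Let $Z_l=\Omega\cap T(y,2r)\cap\{|\xi_3-lr|<2r\}$, so that $\int_{Z_l}|w|^2\le4rN^2$. For $x\in S_l$, the part of the integral \eqref{eq:kernel} outside $Z_l$ is at most $CN/r$, by \eqref{eq:slices}. The square of the remaining part is at most
\[
\frac C{r^2}\int_{Z_l}\frac{\dd\xi}{|x-\xi|^{5/2}}\int_{Z_l}\frac{|w|^2\dd\xi}{|x-\xi|^{3/2}}\le\frac C{r^{3/2}}\int_{Z_l}\frac{|w|^2\dd\xi}{|x-\xi|^{3/2}} .
\]
For $\xi\in Z_l$ we have $\int_{S_l}|x-\xi|^{-3/2}\dd S(x)\le Cr^{1/2}$. It follows that $\int_{S_l}|\Lambda k|^2\le CN^2$.

It remains to show that $\sum_l\sup_{S_l}|n_3|\le C$. For any points $x_l\in S_l$, the Lipschitz continuity of $n_3$ gives
\[
|n_3(x_l)|\le Cr+Cr^{-2}\int_{\Gamma\cap B(x_l,r)}|n_3| .
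\]
The balls $B(x_l,r)$ have bounded overlap and lie in $T(y,5r)$. We sum over $l$ and apply \eqref{eq:area}.
\end{proof}

\subsection{Absence of concentration}

Lemmas \ref{lem:stress} and \ref{lem:tube} bound the work of the pressure on a stream tube by the dissipation in the neighbouring annuli. This allows a hole-filling argument of the kind introduced by K.-O.~Widman \cite{Widman}.

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Let $J$ be the largest integer with $2^J\le\eps^{-1/20}$. For small $\eps$ we have $J\ge2$ and $r_J\ge2\sqrt\eps$. Put
\[
D_j=\eps\int_{\Omega\cap T_j}|\nabla u|^2,\qquad N_j=N(\one_{T_j}u),\qquad
\omega_i=\int_{\Gamma_i}\mathfrak d,\qquad\widetilde\omega_j=\sum_{i\ge0}2^{-|i-j|}\omega_i .
\]
By \eqref{eq:global} all $D_j$ and $N_j$ are bounded. Note that $D_{-1}=D_0$. In the first three steps, $2\le j\le J$.

\emph{Step 1: work of the pressure.} Let $\theta$ be as in Lemma \ref{lem:tube}, and let $k=\theta\,\bar u\cdot\nabla\psi_j$. Then
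\[
\eps^{1/10}\|\Lambda k\|_{H^{1/2}(\Gamma)}\le C\eps^{1/10}2^j\le C2^{-j}.
\]
Lemmas \ref{lem:pressure}(i), \ref{lem:stress} and \ref{lem:tube} therefore give
\begin{equation}\label{eq:work}
\Big|\int\theta p\,\bar u\cdot\nabla\psi_j\Big|\le CN_{j-1}\sum_{i\ge0}2^{-|i-j|}\omega_i^{1/2}+C2^{-j}\le C\big(\widetilde\omega_j^{1/2}N_{j-1}+2^{-j}\big).
\end{equation}

\emph{Step 2: size of the pressure in a tube.} For $0\le i\le J$ we have $\Div(\psi_iu)=u\cdot\nabla\psi_i$ and
\[
-\eps\Delta(\psi_iu)+\nabla(\psi_ip)=\psi_i(g-\lambda u-\partial_3u)+p\nabla\psi_i-2\eps(\nabla\psi_i\cdot\nabla)u-\eps u\Delta\psi_i .
\]
Since $|\lambda|+4^i\le2\eps^{-1/5}$, the first estimate in \eqref{eq:stokes} gives
\[
\|\nabla(\psi_iu)\|+\eps\|\psi_iu\|_{H^2}\le C\big(\|\psi_i\nabla u\|+\eps^{-1/5}\big).
\]
The second estimate in \eqref{eq:stokes} then gives $\|\psi_i\mu\|_\Gamma^2\le C(D_{i-1}+\eps^{3/5})$. Now write
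\[
\mu=\psi_{j-2}\mu+\sum_{i=0}^{j-3}(\psi_i-\psi_{i+1})\mu .
\]
We have $0\le\psi_i-\psi_{i+1}\le\psi_i$, and the $i$-th term of the sum is supported at distance at least $r_i/4$ from $T_{j-1}$. Apply Lemma \ref{lem:pressure}(ii) to the first term and Lemma \ref{lem:pressure}(iii) to the others. We obtain
\begin{equation}\label{eq:localp}
N(\one_{T_{j-1}}p)^2\le C\Big(\sum_{i=0}^{j-2}2^{i-j}\|\psi_i\mu\|_\Gamma\Big)^2\le C\sum_{i=0}^j2^{i-j}D_i+C2^{-j}.
\end{equation}

\emph{Step 3: local energy.} Testing \eqref{eq:global} with $\theta\psi_j\bar u$ gives
\begin{equation}\label{eq:local}
\begin{aligned}
\eps\int\theta\psi_j|\nabla u|^2-\frac12\int\theta'\psi_j|u|^2
={}&\re\int\theta\psi_j(g-\lambda u)\cdot\bar u\\
&+\re\int\theta\big(p\,\bar u\cdot\nabla\psi_j-\eps(\nabla\psi_j\cdot\nabla)u\cdot\bar u\big)\\
&+\re\int\theta'\psi_j\big(p\,\bar u_3-\eps\partial_3u\cdot\bar u\big).
\end{aligned}
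\end{equation}
The embedding $H^1\subset L^6$ gives $\|\psi_jg\|\le C2^{-2j/3}$. Moreover $\eps2^j\|\nabla u\|\,\|u\|\le C2^{-j}$. Together with \eqref{eq:work} and $\re\lambda\ge-\sigma$, this bounds the first two lines of the right-hand side from above by $CY_j$, where
\[
Y_j=\sigma N_{j-1}^2+\widetilde\omega_j^{1/2}N_{j-1}+2^{-2j/3}.
\]
The choice $\theta=1$ gives
\begin{equation}\label{eq:Dj}
D_j\le CY_j .
\end{equation}
Next take the function $\theta=\theta_z$ from the proof of Theorem \ref{thm:uniform}, and put $m^2=\int|\theta_z'|\psi_j|u|^2$. The last line of \eqref{eq:local} is at most $m\big(N(\one_{T_{j-1}}p)+D_{j-1}^{1/2}\big)$. Also
\[
\int_{\R^2}\psi_j|u(\cdot,z)|^2\le2m^2+2D_{j-1}.
\]
Using \eqref{eq:localp} and taking the supremum over $z$, we find
\begin{equation}\label{eq:Nj}
N_j^2\le CY_j+C\sum_{i=0}^j2^{i-j}D_i .
\end{equation}

\emph{Step 4: summation.} For $0<\beta\le\frac12$ let
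\[
\Sigma=1+\sum_{j=0}^J2^{\beta j}(D_j+N_j^2).
\]
The constants in this step do not depend on $\beta$ or $\sigma$. From \eqref{eq:Dj} and \eqref{eq:Nj},
\begin{equation}\label{eq:Sigma}
\Sigma\le C+C\sum_{j=2}^J2^{\beta j}Y_j\le C+C\sigma\Sigma+C\Sigma^{1/2}\Big(\sum_{j=0}^J2^{\beta j}\widetilde\omega_j\Big)^{1/2}.
\end{equation}
Consider the weight
\[
W=1+\sum_{j=1}^J\big(2^{\beta j}-2^{\beta(j-1)}\big)\one_{T_j}.
\]
If $x\in\Gamma_i$ and $0\le s\le\eps^{4/5}$, then $x-sn(x)\in T_{\min(i,J)-1}$. So $W\ge\frac12\,2^{\beta\min(i,J)}$ at this point. Since $1-2^{-\beta}\le\beta$, it follows that
\[
\sum_{j=0}^J2^{\beta j}\widetilde\omega_j\le C\sum_{i\ge0}2^{\beta\min(i,J)}\omega_i\le C\eps\int W|\nabla u|^2\le C(1+\beta\Sigma).
\]
Thus \eqref{eq:Sigma} becomes $\Sigma\le C+C\Sigma^{1/2}+C(\sigma+\sqrt\beta)\Sigma$. We fix $\sigma$ and $\beta$ so small that $C(\sigma+\sqrt\beta)\le\frac12$. Then $\Sigma\le C$, and in particular
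\[
N_J^2\le C2^{-\beta J}\le C\eps^{\beta/20}.
\]
Every tube of radius $\sqrt\eps$ that meets $\Omega$ lies in $T_J$ for a suitable choice of $y$. Lemma \ref{lem:basic}(iii) now gives $\|u\|_X^4\le C\eps^{\beta/20}$. This is the claim, with $\gamma=\beta/80$.
\end{proof}

\section{Regularity result}\label{sec:main}

\subsection{Strong solutions}

\begin{Ass}\label{ass:data}
The data are real, with $f\in L^2(\Omega)$, $a\in H^{3/2}(\Gamma)$ and $u^{in}\in H^1(\Omega)$. They satisfy $\Div u^{in}=0$ and $u^{in}|_\Gamma=a$.
\end{Ass}

The total flux of $a$ then vanishes. We let $b$ be the solution of the homogeneous steady Stokes system with boundary value $a$, so that $\|b\|_{H^2}\le C\|a\|_{H^{3/2}(\Gamma)}$. A solution is \emph{strong} on $[0,T]$ if it belongs to $C([0,T];H^1)\cap L^2(0,T;H^2)$. The next statement is a case of the Prodi--Serrin criterion.

\begin{Prop}\label{prop:serrin}
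Let Assumption \ref{ass:data} hold and fix $\eps$. Suppose that $u$ is a real weak solution of \eqref{eq:fast} with $u-b\in C([0,T];H)\cap L^2(0,T;V)$ and $u\in L^\infty(0,T;L^4)$. Then $u$ is the unique strong solution on $[0,T]$.
\end{Prop}

\begin{proof}
The Galerkin method for $u-b$ gives a strong solution $\tilde u$, which exists as long as its $H^1$ norm is bounded; see \cite[Chapter III]{Temam}. The terms containing $b$ or $\partial_3$ are of lower order. The difference $w=u-\tilde u$ has $\partial_\tau w\in L^2_{loc}(V')$, and
\[
\Big|\int(w\cdot\nabla w)\cdot u\Big|\le C\|u\|_{L^4}\|w\|^{1/4}\|\nabla w\|^{7/4}.
\]
So $w=0$ by Gr\"onwall's lemma. Finally, test the equation with $A(u-b)$ and use
\[
\|u\cdot\nabla u\|\le C\|u\|_{L^4}\|u\|_{H^1}^{1/4}\|u\|_{H^2}^{3/4}.
\]
Gr\"onwall's lemma then bounds the $H^1$ norm up to time $T$.
\end{proof}

We can now state the main result.

\begin{Thm}\label{thm:main}
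Let $\Omega$ and $\e$ satisfy Assumption \ref{ass:lines}. There are $\alpha,\sigma,c,C>0$, depending only on $\Omega$ and $\e$, such that the following holds. Let $U\ge1$, and let the data satisfy Assumption \ref{ass:data} and
\begin{equation}\label{eq:size}
K:=\|u^{in}\|_{H^1(\Omega)}+\|a\|_{H^{3/2}(\Gamma)}+\|f\|_{L^2(\Omega)}\le c\,U^\alpha .
\end{equation}
Then \eqref{eq:NS} has a unique strong solution $v$ on $[0,T]$ for every $T>0$. Moreover, there is a steady solution $v_*$, which does not depend on $u^{in}$, such that
\begin{equation}\label{eq:decay}
\|v(t)-v_*\|_{L^2(\Omega)}\le CKe^{-\sigma Ut}\qquad\mbox{for all }t\ge0 .
\end{equation}
\end{Thm}

\begin{Rem}
If $\Gamma$ is not connected, $a$ may have non-zero flux through its components. For background on the steady problem in that situation, see \cite{KPR,RS}.
\end{Rem}

The proof occupies the rest of the section. We take $\sigma$ and $\gamma$ from Theorem \ref{thm:gain} and set $\alpha=\gamma/5$. Thus \eqref{eq:size} gives $K\eps^\gamma\le K\eps^\alpha\le c$, where $c\le1$ will be chosen small. We construct the steady state first. We then obtain the solution as a fixed point in a space of functions that are bounded in $L^4$.

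\subsection{The steady state}

\begin{Lem}\label{lem:steady}
If $c$ is small, \eqref{eq:fast} has a real steady solution $u_*=b+w_*$ with $w_*\in V$, independent of $u^{in}$. It satisfies $Lw_*=-\PP\partial_3b+G_*$, where
\[
\|u_*\|_X+\|w_*\|_X+[G_*]_\eps\le CK\eps^\gamma,\qquad\|w_*\|\le CK .
\]
\end{Lem}

\begin{proof}
The steady equation is $u_*=u^0+R(0)Q(u_*,u_*)$, with
\[
u^0=b+R(0)\PP\big(-\partial_3b+\eps\Delta b+\eps f\big).
\]
We have $\|b\|_X\le CK\eps^{1/4}$ and $\|\PP\partial_3b\|_{H^1}\le CK$. So Theorems \ref{thm:uniform} and \ref{thm:gain} give $\|u^0\|_X\le CK\eps^\gamma$. By \eqref{eq:Q} and \eqref{eq:uniform}, the map $u\mapsto u^0+R(0)Q(u,u)$ is a contraction of a fixed small ball of $X$ when $c$ is small. Its fixed point satisfies $\|u_*\|_X\le2\|u^0\|_X$. The remaining bounds follow from \eqref{eq:Q} and \eqref{eq:uniform}, with $G_*=\eps\PP(\Delta b+f)+Q(u_*,u_*)$.
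\end{proof}

\subsection{A Wiener algebra in the fast time}

Resolvent bounds pass directly to functions whose Fourier transform in time is integrable. T.~Eiter and M.~Kyed \cite{EK} used this device for time-periodic Oseen flows. From now on $\lambda=-\sigma+is$ with $s\in\R$. On this line $|\lambda|$, $|\lambda+1|$ and $|\lambda+2|$ are all comparable to $1+|s|$.

\begin{Defi}
Let $B$ be a Banach space. Then $\mathcal W(B)$ is the Banach space of functions
\[
z(\tau)=\frac1{2\pi}\int_\R e^{\lambda\tau}\widehat z(s)\dd s,\qquad\widehat z\in L^1(\R;B),
\]
which vanish for $\tau\le0$. Its norm is $\frac1{2\pi}\|\widehat z\|_{L^1(\R;B)}$. In $\mathcal W(V')$ we use the norm $[\,\cdot\,]_\eps$ on $V'$.
\end{Defi}

Clearly $\|z(\tau)\|_B\le e^{-\sigma\tau}\|z\|_{\mathcal W(B)}$. We write $\mathcal SG$ for the solution of
\[
\partial_\tau z+Lz=G\quad\mbox{for }\tau>0,\qquad z(0)=0,
\]
extended by zero to $\tau<0$. If $G\in L^2(0,T;V')$, then $\mathcal SG\in C([0,T];H)\cap L^2(0,T;V)$.

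The operator $L$ comes from a coercive form on $V$, so $-L$ generates an analytic semigroup on $V'$. By Theorem \ref{thm:uniform} its spectrum lies to the left of the line $\re\lambda=-2\sigma$. Hence the semigroup has norm at most $C_\eps e^{-2\sigma\tau}$. We use this fact only for fixed $\eps$.

\begin{Lem}\label{lem:wiener}
Let $z,z'\in\mathcal W(X)$, $\xi\in X$ and $G\in\mathcal W(V')$.
\begin{enumerate}[(i)]
\item The functions $Q(z,z')$, $Q(\xi,z)$ and $Q(e^{-\tau}\xi,z)$ belong to $\mathcal W(V')$. The first has norm at most $\|z\|_{\mathcal W(X)}\|z'\|_{\mathcal W(X)}$, and the others at most $\|\xi\|_X\|z\|_{\mathcal W(X)}$. The same holds with the arguments of $Q$ exchanged.
\item $\|\mathcal SG\|_{\mathcal W(X)}+\|\mathcal SG\|_{\mathcal W(H)}\le C\|G\|_{\mathcal W(V')}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Products correspond to convolutions in $s$, to which \eqref{eq:Q} and Young's inequality apply. There remains at most an extra factor $e^{-\delta\tau}$, with $\delta=\sigma$ or $\delta=1$. Since $z$ vanishes for $\tau\le0$, we may replace it by $e^{-\delta|\tau|}$, which is the Fourier transform of a probability density.

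(ii) Put $\widehat z=R(\lambda)\widehat G$. By Theorem \ref{thm:uniform}, the corresponding function $z$ obeys the stated bounds and solves $\partial_\tau z+Lz=G$ on $\R$. For $\tau'<\tau\le0$ we have $z(\tau)=e^{-(\tau-\tau')L}z(\tau')$, and $z(\tau')=\mathcal O(e^{\sigma|\tau'|})$. Letting $\tau'\to-\infty$ gives $z(\tau)=0$. Hence $z=\mathcal SG$.
\end{proof}

\subsection{Contribution of the initial datum}

Let $w_0=u^{in}-u_*\in V$. Lemma \ref{lem:steady} gives
\begin{equation}\label{eq:w0}
\|w_0\|_X\le CK\eps^\gamma,\qquad\|w_0\|\le CK .
\end{equation}
We look for the solution in the form
\begin{equation}\label{eq:ansatz}
u(\tau)=u_*+e^{-\tau}w_0+z(\tau).
\end{equation}
Then \eqref{eq:fast} is equivalent to
\begin{equation}\label{eq:fixed}
z=z^0+\mathcal S\big(Q(u_*+e^{-\tau}w_0,z)+Q(z,u_*+e^{-\tau}w_0)+Q(z,z)\big),
\end{equation}
where $z^0=\mathcal S(e^{-\tau}G_1+e^{-2\tau}G_2)$ and
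\[
G_1=w_0-Lw_0+Q(u_*,w_0)+Q(w_0,u_*),\qquad G_2=Q(w_0,w_0).
\]
The source that defines $z^0$ jumps at $\tau=0$, so Lemma \ref{lem:wiener} does not apply to it.

\begin{Lem}\label{lem:initial}
We have $\|z^0\|_{\mathcal W(X)}\le CK\eps^\alpha$ and $\|z^0\|_{\mathcal W(H)}\le CK$.
\end{Lem}

\begin{proof}
The equation for $u_*$ gives $G_1+G_2=g_0+\eps G_3$, where
\[
g_0=w_0-\PP\partial_3u^{in},\qquad G_3=\Delta u^{in}+f-\Div(u^{in}\otimes u^{in}).
\]
These satisfy $\|g_0\|\le CK$ and $\|G_3\|_{V'}\le C(K+K^2)\le CK\eps^{-\alpha}$. The function $e^{\sigma\tau}z^0$ is continuous and integrable with values in $V'$. Its Fourier transform is
\begin{equation}\label{eq:three}
\frac{R(\lambda)g_0}{\lambda+1}+\frac{\eps R(\lambda)G_3}{\lambda+1}-\frac{R(\lambda)G_2}{(\lambda+1)(\lambda+2)} .
\end{equation}
It suffices to bound the three terms in $L^1(\R;X)$ and in $L^1(\R;H)$. The last one is at most $CK\eps^\gamma$ in both spaces, by \eqref{eq:Q}, \eqref{eq:uniform} and \eqref{eq:w0}.

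\emph{The second term.} Let $\xi=\eps R(\lambda)G_3$. Theorem \ref{thm:uniform} gives $\|\nabla\xi\|+\eps^{-1/2}\|\xi\|\le C\|G_3\|_{V'}$. Testing the equation for $\xi$ with $\bar\xi$ then gives $|\lambda|\,\|\xi\|^2\le C\eps^{1/2}\|G_3\|_{V'}^2$. Since $\|\xi\|_{L^4}\le C\|\xi\|^{1/4}\|\nabla\xi\|^{3/4}$, we get
\[
\|\xi\|_X+\|\xi\|\le C\eps^{1/4}|\lambda|^{-1/8}\|G_3\|_{V'} .
\]
So the second term is at most $CK\eps^{1/4-\alpha}\le CK\eps^\alpha$ in both spaces.

\emph{The first term.} The function $\eta=e^{-\tau(1+L)}g_0$ satisfies
\[
\int_0^\infty\big(\|\eta\|^2+\eps\|\nabla\eta\|^2\big)\dd\tau=\tfrac12\|g_0\|^2,
\]
and its Fourier transform is $R(1+is)g_0$. We also have the resolvent identity
\[
R(\lambda)=R(1+is)+(1+\sigma)R(\lambda)R(1+is).
\]
Plancherel's theorem and Theorem \ref{thm:uniform} therefore give
\begin{equation}\label{eq:plancherel}
\int_\R\big(\|R(\lambda)g_0\|^2+\eps\|\nabla R(\lambda)g_0\|^2\big)\dd s\le CK^2 .
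\end{equation}
By the Cauchy--Schwarz inequality, the first term of \eqref{eq:three} is at most $CK$ in $L^1(\R;H)$. Since $N(R(\lambda)g_0)\le CK$, Lemma \ref{lem:basic}(iii) and \eqref{eq:plancherel} also give
\begin{equation}\label{eq:L4s}
\int_\R\|R(\lambda)g_0\|_X^4\dd s\le CK^4 .
\end{equation}

For moderate $\lambda$ we can do better. Put $u'=u^{in}-b\in V$, so that
\[
g_0=u'-\PP\partial_3b-\partial_3u'-w_* .
\]
Theorem \ref{thm:gain} applies to the first two summands. For the other two we write
\begin{align*}
R(\lambda)\partial_3u'&=u'-\lambda R(\lambda)u'-R(\lambda)\eps Au',\\
\lambda R(\lambda)w_*&=w_*+R(\lambda)\PP\partial_3b-R(\lambda)G_* .
\end{align*}
Here $\|u'\|_X+[\eps Au']_\eps\le CK\eps^{1/4}$. With Lemma \ref{lem:steady} we conclude that
\[
\|R(\lambda)g_0\|_X\le CK\eps^\gamma|\lambda|\qquad\mbox{for }|\lambda|\le\eps^{-1/5}.
\]
Let $\rho=\eps^{-4\gamma/5}$, so that $1\le\rho\le\eps^{-1/5}$. We use the last bound for $|\lambda|\le\rho$, and \eqref{eq:L4s} with H\"older's inequality for $|\lambda|>\rho$. This gives
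\[
\int_\R\frac{\|R(\lambda)g_0\|_X}{|\lambda+1|}\dd s\le CK\big(\eps^\gamma\rho+\rho^{-1/4}\big)\le CK\eps^{\gamma/5}.\qedhere
\]
\end{proof}

\subsection{The global solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the right-hand side of \eqref{eq:fixed} by $\mathcal F(z)$. By Lemmas \ref{lem:steady} and \ref{lem:wiener} and by \eqref{eq:w0},
\begin{multline*}
\|\mathcal F(z)-\mathcal F(z')\|_{\mathcal W(X)}+\|\mathcal F(z)-\mathcal F(z')\|_{\mathcal W(H)}\\
\le C\big(K\eps^\gamma+\|z\|_{\mathcal W(X)}+\|z'\|_{\mathcal W(X)}\big)\|z-z'\|_{\mathcal W(X)} .
\end{multline*}
Lemma \ref{lem:initial} gives $\|\mathcal F(0)\|_{\mathcal W(X)}\le C_0K\eps^\alpha\le C_0c$. If $c$ is small, $\mathcal F$ is thus a contraction of the ball of radius $2C_0K\eps^\alpha$ in $\mathcal W(X)$. Its fixed point $z$ is real, because $\mathcal F$ preserves real functions. Taking $z'=0$ above and using Lemma \ref{lem:initial} again, we find $\|z\|_{\mathcal W(H)}\le CK$.

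The function \eqref{eq:ansatz} is then a weak solution of \eqref{eq:fast} that belongs to $L^\infty(0,\infty;L^4)$. By Proposition \ref{prop:serrin} it is the unique strong solution on every bounded interval. Finally,
\[
\|u(\tau)-u_*\|\le e^{-\tau}\|w_0\|+e^{-\sigma\tau}\|z\|_{\mathcal W(H)}\le CKe^{-\sigma\tau}.
\]
This is \eqref{eq:decay}, with $v_*=U\e+u_*$.
\end{proof}

\begin{Rem}\label{rem:small}
Theorem \ref{thm:gain} with $\gamma=0$ is contained in Theorem \ref{thm:uniform}. Hence, without Assumption \ref{ass:lines}, the same proof gives Theorem \ref{thm:main} with $\alpha=0$.
\end{Rem}

\section{Discussion of assumptions}\label{sec:discussion}

\subsection{The geometric hypothesis}

Assumption \ref{ass:lines} allows the wall to be parallel to the stream on an open set, as for a smoothly capped convex cylinder. It also allows holes and concave parts.

\begin{Prop}\label{prop:geometry}
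Assumption \ref{ass:lines} holds in each of the following cases.
\begin{enumerate}[(i)]
\item Every component of $\Gamma$ bounds a convex body, and $\e$ is arbitrary.
\item $\Gamma$ is real-analytic, and $\e$ is arbitrary.
\item $\Gamma$ is smooth, and $\e$ lies outside a closed null subset of the unit sphere, which depends on $\Gamma$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) A line that meets the boundary of a convex body in more than two points is tangent to it. The projection of $\{n_3=0\}$ is a null set, by the area formula.

For (ii) and (iii), let $\varrho$ be a smooth defining function of $\Omega$, and put $\varrho_k(x,\e)=(\e\cdot\nabla)^k\varrho(x)$. Suppose that $\varrho_k(x,\e)\ne0$ at a point $x\in\Gamma$. By Rolle's theorem, each line parallel to $\e$ then meets $\Gamma$ at most $k$ times in a small ball around $x$. By compactness, it suffices to show that no line parallel to $\e$ has a contact of infinite order with $\Gamma$.

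(ii) On a given line, the points of contact of infinite order form a closed set. By analyticity this set is also open. It is bounded, so it is empty.

(iii) Call $\e\in\R^3\setminus\{0\}$ exceptional if $\varrho_0,\varrho_1,\varrho_2,\varrho_3$ all vanish at $(x,\e)$ for some $x$. The exceptional vectors form a relatively closed cone, and we show that it is null. In $\R^3\times(\R^3\setminus\{0\})$ consider
\[
E=\{\varrho_0=\varrho_1=0\},\qquad Z=\{\varrho_0=\varrho_1=\varrho_2=0,\ (\nabla^2\varrho\,\e)\times\nabla\varrho\ne0\}.
\]
The gradients of $\varrho_0,\varrho_1,\varrho_2$ in $(x,\e)$ have the forms $(\nabla\varrho,0)$, $(\nabla^2\varrho\,\e,\nabla\varrho)$ and $(*,2\nabla^2\varrho\,\e)$. So $E$ and $Z$ are manifolds of dimensions $4$ and $3$.

Let $\e$ be exceptional, with contact point $x$. If $\nabla^2\varrho\,\e$ is parallel to $\nabla\varrho$, then every tangent vector $(\xi,\eta)$ to $E$ at $(x,\e)$ has $\eta\cdot\nabla\varrho=0$. In that case $\e$ is a critical value of the projection of $E$ onto the second factor. Otherwise $(x,\e)\in Z$, and the non-zero vector $(\e,0)$ is tangent to $Z$ there. In that case $\e$ is a critical value of the projection of $Z$ onto the second factor. Sard's theorem completes the proof.
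\end{proof}

\subsection{The role of the boundary}

On $\R^3$ or on a torus, a Galilean change of variables removes a uniform stream. With $f=0$, the stream then has no effect on regularity. Theorem \ref{thm:main} thus depends on the boundary condition being imposed on a fixed surface that the fluid crosses.

\subsection{Sharpness of the estimates}

\begin{CExm}[Thin columns]\label{cex:columns}
Let $\phi\in C_c^\infty(\R^2)$ and $\chi\in C_c^\infty(\R)$ be non-zero, with $\{y\}\times\supp\chi\subset\Omega$. For small $\eps$ the field
\[
u(x)=\eps^{-1/2}\chi(x_3)\,(-\partial_2\phi,\partial_1\phi,0)\Big(\frac{x'-y}{\sqrt\eps}\Big)
\]
belongs to $D(A)$. The norm $\|Lu\|$ stays bounded as $\eps\to0$, while $\|u\|_X$ is a positive constant. So the bound $\|R(0)g\|_{L^4}\le C\eps^{-1/4}\|g\|$ is sharp, and $H^1$ cannot be replaced by $L^2$ in Theorem \ref{thm:gain}.
\end{CExm}

\begin{CExm}[No faster decay]
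Let $a=f=0$, and let $u^{in}=\phi\ne0$ be solenoidal and of class $C_c^\infty(\Omega)$. Choose $\tau_0>0$ so that $\phi(\cdot-\tau\e)$ is supported in $\Omega$ for $0\le\tau\le\tau_0$. Test \eqref{eq:fast} with this field and use $\|u(\tau)\|\le\|\phi\|$. We get
\[
\int u(\tau_0)\cdot\phi(\cdot-\tau_0\e)=\|\phi\|^2+\mathcal O(\eps).
\]
So the rate $\sigma U$ in \eqref{eq:decay} cannot be replaced by one that grows faster than $U$, if $C$ is to be independent of $U$.
\end{CExm}

\section{Application to weak solutions}\label{sec:weak}

When $a=0$, the stream drops out of the energy balance. The restriction on the initial datum can then be removed from the long-time statement. By a \emph{Leray--Hopf solution} we mean a weak solution of \eqref{eq:NS} for which $u=v-U\e$ lies in $C_w([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ and satisfies the energy inequality from time $0$ and from almost every later time.

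\begin{Thm}\label{thm:weak}
Let Assumption \ref{ass:lines} hold and let $a=0$. There is $c_1>0$ such that the following holds for $U\ge1$ and $\|f\|\le c_1U^\alpha$. For any $u^{in}\in H$, every Leray--Hopf solution is strong after the time $t_1=c_1^{-2}U^{-2\alpha}\|u^{in}\|^2$, and
\[
\|v(t)-v_*\|\le CU^\alpha e^{-\sigma U(t-t_1)}\qquad\mbox{for }t\ge t_1 .
\]
In particular, $v_*$ is the only steady solution in $H^1(\Omega)$.
\end{Thm}

\begin{proof}
The energy inequality gives
\[
\int_0^{t_1}\|\nabla u\|^2\dd t\le\|u^{in}\|^2+t_1\|f\|_{V'}^2\le Cc_1^2U^{2\alpha}t_1 .
\]
So there is a time $t_0\in[0,t_1]$, from which the energy inequality holds, with $\|u(t_0)\|_{H^1}\le Cc_1U^\alpha$. If $u^{in}=0$ we take $t_0=0$. For small $c_1$, Theorem \ref{thm:main} applies with initial time $t_0$. By weak--strong uniqueness \cite[Chapter III]{Temam}, $v$ coincides with the resulting strong solution for $t\ge t_0$. The last claim follows because a steady solution in $H^1$ is a Leray--Hopf solution.
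\end{proof}

\section{Conclusion}\label{sec:conclusion}

In units where the stream has speed one, $U$ is the Reynolds number, and Theorem \ref{thm:main} allows perturbations of size $U^{-1+\alpha}$. Our exponent $\alpha$ comes from hole filling and is small. We do not know its optimal value. The theorem says nothing about data that are large compared with $U^\alpha$.

We also do not know whether Assumption \ref{ass:lines} can be dropped. By the proof of Proposition \ref{prop:geometry}, it can fail only if a streamline has a contact of infinite order with the wall. When it fails, we have only the uniform small data result of Remark \ref{rem:small}.

Finally, the stream is uniform. A non-uniform stream adds a stretching term of the same order in $U$ as the drift, which may make the linearized problem unstable. Pipe flow with impermeable walls at rest is of this kind and is not covered here.

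\section{Appendix}

We prove here the two lemmas of Section \ref{sec:model}.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Part (i) follows from Fubini's theorem and from integrating $\partial_3|u|^2$ in $x_3$. Part (ii) is clear for solenoidal fields of class $C_c^\infty(\Omega)$, and extends by density.

For (iii), tile $\R^2$ by squares $S$ of side $\sqrt\eps$. On each cross-section, the rescaled Ladyzhenskaya inequality reads
\[
\eps\int_S|u|^4\dd x'\le C\int_S|u|^2\dd x'\int_S\big(|u|^2+\eps|\nabla_{x'}u|^2\big)\dd x' .
\]
The first integral on the right is at most $\sup_yN(\one_{T(y,\sqrt\eps)}u)^2$. We sum over the squares and integrate in $x_3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
Since $\mu$ is tangent, the right-hand side of \eqref{eq:Pi} involves only the tangential gradient of $q$. It is therefore bounded by $C\|\mu\|_{H^{1/2}(\Gamma)}\|\nabla q\|$. The Riesz representation theorem gives $p=\Pi\mu$, and test functions $q\in C_c^\infty(\Omega)$ show that $p$ is harmonic.

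(i) As $p$ has zero mean, $\int kp=\int p\,\Delta q_k=-\int\nabla p\cdot\nabla q_k=-\int_\Gamma\mu\cdot\Lambda k$.

(ii) We use two classical facts about a harmonic function $q$ in a smooth bounded domain. The first is the Rellich estimate $\|\nabla q\|_\Gamma\le C\|\partial_nq\|_\Gamma$ for $q\in H^2$; see \cite{JK}. The second is the Carleson embedding \cite{Hormander}: if a measure $\nu$ on $\Omega$ satisfies $\nu(B(x,r)\cap\Omega)\le\pi r^2$ for all $x\in\Gamma$ and $r>0$, then
\[
\int|q|^2\dd\nu\le C\|q\|_\Gamma^2\qquad\mbox{for harmonic }q\in H^1 .
\]
Area measure on a cross-section satisfies this condition, so $N(q)\le C\|q\|_\Gamma$.

Let $p_0$ be $p$ minus its mean over $\Gamma$. Let $q\in H^2$ be harmonic with $\partial_nq=\overline{p_0}$. Then
\[
\|p_0\|_\Gamma^2=\int\nabla p\cdot\nabla q=\int_\Gamma\mu\cdot\nabla q\le C\|\mu\|_\Gamma\|p_0\|_\Gamma .
\]
Hence $N(p_0)\le C\|\mu\|_\Gamma$. The function $p$ equals $p_0$ minus its mean over $\Omega$, so it obeys the same bound.

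(iii) By (i) and \eqref{eq:kernel}, $p(\xi)=-\int_\Gamma\mu(x)\cdot\mathcal K(x,\xi)\dd S(x)$. We apply the Cauchy--Schwarz inequality and the bound
\[
\int_{\Gamma\setminus B(\xi,\delta)}|x-\xi|^{-4}\dd S(x)\le C\delta^{-2}.
\]

(iv) The tangential derivatives of $w$ vanish on $\Gamma$, so $n\cdot\partial_nw=\Div w=0$ there. Write $Aw=-\Delta w+\nabla p$ with $p$ of zero mean. For $q\in H^2$ we have $\int Aw\cdot\nabla q=0$, and hence
\[
\int\nabla p\cdot\nabla q=\int\Delta w\cdot\nabla q=\int_\Gamma\partial_nw\cdot\nabla q-\int\nabla w:\nabla^2q .
\]
The last integral vanishes for solenoidal $w\in C_c^\infty(\Omega)$, and so for all $w\in V$. Thus $p=\Pi\partial_nw$.
\end{proof}

\end{document}
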